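\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calT}{\mathcal T}

\title{A short proof of the codegree threshold for Hamilton $\ell$-cycles\\ in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this note, we give a short proof of a conjecture of Han and Zhao whose last case was recently settled by Lu and Yuan: if $k-\ell$ does not divide $k$, and $n$ is a large multiple of $k-\ell$, then the condition
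\[
\delta_{k-1}(H)\ge \frac{n}{(k-\ell)\left\lceil \frac{k}{k-\ell}\right\rceil}
\]
forces a Hamilton $\ell$-cycle in an $n$-vertex $k$-uniform hypergraph $H$. The main point is that the extremal case can always be balanced by single edges, which are found by passing to a minimal set of large degree. The proof treats all $\ell$ at once and uses no earlier result on Hamilton cycles.
\end{abstract}

\section{Introduction}

Degree conditions for Hamiltonicity go back to Dirac~\cite{Dirac}, who showed that a graph on $n\ge3$ vertices is Hamiltonian as soon as all its degrees are at least $n/2$. We are concerned with the corresponding question for hypergraphs.

Let $H$ be a \emph{$k$-graph}, that is, a family of $k$-element subsets (\emph{edges}) of a vertex set $V$. A vertex $v$ is a \emph{neighbour} of a $(k-1)$-set $K$ if $K\cup\{v\}$ is an edge. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of neighbours of a $(k-1)$-subset of $V$.

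For $1\le\ell<k$, an \emph{$\ell$-path} is a sequence $v_1\dots v_p$ of distinct vertices, with $p\ge k$ and $p\equiv k\pmod{k-\ell}$, together with the edges $\{v_{j+1},\dots,v_{j+k}\}$ for $j=0,k-\ell,2(k-\ell),\dots,p-k$. Its \emph{ends} are the ordered sets $(v_1,\dots,v_\ell)$ and $(v_{p-\ell+1},\dots,v_p)$, and it \emph{joins} the former to the latter. An \emph{$\ell$-cycle} is the cyclic version of this structure, so its order is a multiple of $k-\ell$. A path or cycle is \emph{Hamilton} if it uses all the vertices.

The study of codegree conditions for such cycles was begun by Katona and Kierstead~\cite{KK}. If $k-\ell$ divides $k$, the threshold is $(1/2+o(1))n$, by work of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS08} and of Markstr\"om and Ruci\'nski~\cite{MR}. In all other cases it is asymptotic to $n/((k-\ell)\lceil k/(k-\ell)\rceil)$. This was shown by H\`an and Schacht~\cite{HS} for $\ell<k/2$, and by K\"uhn, Mycroft and Osthus~\cite{KMO} in general.

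R\"odl and Ruci\'nski~\cite{RR} asked for exact values. When $k-\ell$ does not divide $k$, these were found by Czygrinow and Molla~\cite{CM} for $(k,\ell)=(3,1)$, and by Han and Zhao~\cite{HZ} for all $\ell<k/2$. Han and Zhao conjectured that no error term is needed for larger $\ell$ either. Gan, Han and Xu~\cite{GHX} confirmed this for $\ell<3k/4$, and reduced the rest of the conjecture to finding a certain family of short paths. Lu and Yuan~\cite{LY} constructed these paths and so settled the range $3k/4\le\ell<k$. We give a new proof of their theorem, which covers the earlier ranges as well.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $1\le\ell<k$ be integers with $k\not\equiv0\pmod{k-\ell}$, and let $n$ be a sufficiently large multiple of $k-\ell$. If $H$ is a $k$-graph on $n$ vertices and
\[
\delta_{k-1}(H)\ge \frac{n}{(k-\ell)\left\lceil \frac{k}{k-\ell}\right\rceil},
\]
then $H$ has a Hamilton $\ell$-cycle.
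\end{theorem}

The well-known example showing that this is best possible consists of all $k$-sets meeting a fixed set $A$. Its minimum codegree is $|A|$. A Hamilton $\ell$-cycle has $n/(k-\ell)$ edges, and each vertex of $A$ lies in at most $\lceil k/(k-\ell)\rceil$ of them.

As in~\cite{HZ,GHX,LY}, we distinguish whether or not $H$ is close to this example. If it is, the difficulty is that $A$ may be slightly too small, so that the cycle must use some edges outside $A$, and these must have ends from which the cycle can be continued. Lu and Yuan show that there is either a single edge with good ends or a longer path through one vertex. They obtain the latter from a shadow bound applied to a family of auxiliary link hypergraphs, and then invoke the completion theorem of~\cite{GHX}. Our main observation, Lemma~\ref{lem:key}, is that \emph{a single edge always suffices}. Its proof is one averaging argument, and it makes the longer paths, the shadow bound and the auxiliary hypergraphs unnecessary. We also dispense with the completion theorem. The short pieces are placed far apart on an abstract cycle, and one application of the local lemma fills in everything else, so the pieces never have to be linked to each other.

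The non-extremal case is a theorem of~\cite{GHX} and is quoted in~\cite{LY}; a reader who is content to quote it may skip Section~\ref{sec:nonext}. Its proof in~\cite{GHX} rests on a tiling theorem from~\cite{GHZ} and on lemmas from~\cite{KMO} that use strong hypergraph regularity. We include a direct proof from standard tools.

Several ideas are borrowed. Sorting the vertices by degree, covering the atypical ones by short paths, and finishing with the local lemma all follow~\cite{HZ,GHX}. The remark that an edge with two good $(k-1)$-subsets has good ends, and the count which keeps the pieces disjoint, appear in~\cite{LY}. Comparing degrees with a geometric sequence of thresholds is familiar from arguments about spread families~\cite{ALWZ}. The sources for Section~\ref{sec:nonext} are given there.

\section{Preliminaries}\label{sec:prelim}

Fix $k$ and $\ell$ as in Theorem~\ref{thm:main}, and put
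\[
d=k-\ell,\qquad s=\lceil k/d\rceil,\qquad t=sd.
\]
Since $d\nmid k$, we have $2\le d\le k-1$ and $t-d<k<t$. From now on, $H$ is a $k$-graph with vertex set $V$, where $n=|V|$ is a large multiple of $d$, and $\delta_{k-1}(H)\ge n/t$. Paths and cycles are $\ell$-paths and $\ell$-cycles. All constants may depend on $k$ and $\ell$, and $\alpha\ll\beta$ means that $\alpha>0$ is small enough in terms of $\beta$.

\begin{definition}[\cite{HZ,GHX}]
We say that $H$ is \emph{$\Delta$-extremal} if some set of $n-\lceil n/t\rceil$ vertices spans at most $\Delta n^k$ edges.
\end{definition}

The two cases of the proof are as follows.

\begin{theorem}\label{thm:ext}
There is $\Delta\in(0,1)$ such that, for large $n$, if $H$ is $\Delta$-extremal, then it has a Hamilton cycle.
\end{theorem}

\begin{theorem}[\cite{GHX}]\label{thm:nonext}
For every $\Delta\in(0,1)$ and large $n$, if $H$ is not $\Delta$-extremal, then it has a Hamilton cycle.
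\end{theorem}

We need three standard tools. The first is the counting form of a theorem of Erd\H os.

\begin{lemma}[\cite{Erdos,ESim}]\label{lem:erdos}
Fix positive integers $M$ and $b$. If $\calT\subseteq V^M$ has $\Omega(n^M)$ members, then there are $\Omega(n^{Mb})$ choices of disjoint $b$-sets $Y_1,\dots,Y_M$ with $Y_1\times\dots\times Y_M\subseteq\calT$.
\end{lemma}

We call $(Y_1,\dots,Y_M)$ a \emph{blow-up} with \emph{classes} $Y_i$. The second tool is the local lemma for random bijections.

\begin{lemma}[\cite{ESp,LS,KSV}]\label{lem:lll}
Let $J_1,J_2,V_1,V_2$ be disjoint finite sets with $|J_i|=|V_i|$, and let $\pi$ be a uniformly random bijection from $J_1\cup J_2$ to $V_1\cup V_2$ with $\pi(J_i)=V_i$. Let $\calF$ be a family of partial maps, each defined on between $1$ and $k$ points, and say that $\varphi\in\calF$ \emph{occurs} if $\pi$ extends it. Suppose that, for every $z\in J_1\cup J_2\cup V_1\cup V_2$, the expected number of occurring maps with $z$ in their domain or image is at most $1/(8k)$. Then with positive probability no member of $\calF$ occurs.
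\end{lemma}

Indeed, joining two maps when their domains or their images meet gives a negative dependency graph; see~\cite{LS} for one bijection and~\cite[Section~2]{KSV} for several. The neighbours of each map have total probability at most $1/4$, so the lopsided local lemma~\cite{ESp} applies with weights $2\Pr(\varphi\text{ occurs})$.

The third tool, used only in Section~\ref{sec:nonext}, is the weak regularity lemma in the following form. An edge \emph{crosses} $k$ disjoint sets if it meets each of them.

\begin{lemma}[\cite{Chung}]\label{lem:reg}
For every $\eps>0$ there are $r_0$ and $\eps'>0$ with the following property. Every $k$-graph on a large number $N$ of vertices has at most $r_0$ disjoint \emph{clusters} of equal size, covering all but $\eps N$ vertices, such that all but $\eps N^k$ edges cross a dense $k$-tuple of clusters. Here a $k$-tuple of distinct clusters is \emph{dense} if any $k$ subsets, each comprising at least an $\eps$-fraction of the respective cluster, are crossed by at least $\eps'N^k$ edges.
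\end{lemma}

A \emph{star} is a path with $s$ edges, and its \emph{centre} is its $k$th vertex. A star has $t+\ell\le2k-1$ vertices. Since $\ell<k$ and $t-d<k<t$, the centre lies in every edge and in neither end. If $v$ forms an edge with every transversal of $k-1$ disjoint pairs $\{y_i,y_i'\}$, then the first $t+\ell$ terms of
\begin{equation}\label{eq:star}
y_1\dots y_{k-1}\;v\;y'_1\dots y'_{k-1}
\end{equation}
form a star with centre $v$. Each of its ends lies in a transversal.

We now come to the new ingredient. Let $\varnothing\ne W\subseteq V$, and let $S$ be a set or list of at most $k$ vertices of $H$. The \emph{density} $\rho_W(S)$ is the probability that $S$, together with $k-|S|$ independent uniformly random vertices of $W$, forms an edge. In particular, a list with a repeated vertex has density $0$. If $y_1,\dots,y_j$ are independent uniformly random vertices of $W$ and $j\le k-|S|$, then by definition
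\begin{equation}\label{eq:avg}
\mathbb E\,\rho_W(S,y_1,\dots,y_j)=\rho_W(S).
\end{equation}

\begin{lemma}\label{lem:key}
Let $0<c<1$. Suppose that $W$ spans at least one edge and that $\rho_W(w)<c^k$ for all $w\in W$. Then there are an edge $e\subseteq W$ and distinct $u,v\in e$ such that $\rho_W(S)\le2^kc$ whenever $S\subseteq e\setminus\{u\}$ or $S\subseteq e\setminus\{v\}$.
\end{lemma}

\begin{proof}
Call a set $T\subseteq W$ with $|T|\le k$ \emph{heavy} if $\rho_W(T)\ge c^{k-|T|}$. Edges are heavy. Single vertices are not, and by~\eqref{eq:avg} neither is $\varnothing$. Let $T$ be an inclusion-minimal heavy set. Then $|T|\ge2$, and every $S\subsetneq T$ satisfies
\[
\rho_W(S)<c^{k-|S|}\le c\,\rho_W(T).
\]
Choose $y_1,\dots,y_{k-|T|}\in W$ independently and uniformly, and let $\mathcal E$ be the event that they complete $T$ to an edge $e$. For $S\subsetneq T$ and $I\subseteq\{1,\dots,k-|T|\}$, identity~\eqref{eq:avg} gives
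\[
\mathbb E\bigl[\rho_W(S,(y_i)_{i\in I})\bigm|\mathcal E\bigr]\le\frac{\rho_W(S)}{\Pr(\mathcal E)}=\frac{\rho_W(S)}{\rho_W(T)}<c.
\]
Summing over the fewer than $2^k$ pairs $(S,I)$, we find an edge $e\supseteq T$ in which every subset not containing $T$ has density at most $2^kc$. Take any two vertices $u,v\in T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Suppose the theorem is false. Then there is a sequence of counterexamples $H$, with $n\to\infty$, in which a set $B_0$ of $n-m$ vertices spans $o(n^k)$ edges, where $m=\lceil n/t\rceil$. Asymptotic notation refers to this sequence, and is uniform over the vertices and sets considered. Write $\rho=\rho_{B_0}$. Then $\rho(\varnothing)=o(1)$, and
\begin{equation}\label{eq:stable}
\rho_W(S)=\rho(S)+o(1)\qquad\text{whenever }|W\triangle B_0|=o(n).
\end{equation}
Put $\theta=1/(16kst)$ and $c=\theta/2^{k+1}$. Call a set \emph{light} if all its subsets $S$ satisfy $\rho(S)\le\theta$. Define
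\[
A=\{v\in V:\rho(v)\ge c^k/2\},\qquad B=V\setminus A.
\]

By~\eqref{eq:avg}, the average of $\rho(v)$ over $B_0$ is $o(1)$. On the other hand, $\sum_{v\in V}\rho(v)$ is the expected number of vertices completing $k-1$ random vertices of $B_0$ to an edge, so it is at least $(1-o(1))m$. Hence the average of $\rho(v)$ over the $m$ vertices outside $B_0$ is $1-o(1)$. By Markov's inequality, $|B\triangle B_0|=o(n)$, and there is a set $X\subseteq A$ of size $o(n)$ such that
\begin{equation}\label{eq:full}
\rho(v)=1-o(1)\qquad\text{for all }v\in A\setminus X.
\end{equation}
Finally, let $q=n/d-s|A|$. This is an integer with $|q|=o(n)$.

\begin{claim}\label{clm:pieces}
There is a family of vertex-disjoint paths with light ends, consisting of $\max\{q,0\}$ single edges in $B$ and, for each $v\in X$, a star with centre $v$ whose other vertices lie in $B$.
\end{claim}

\begin{proof}
We choose the paths greedily, starting with the single edges. At each step let $U$ be the set of vertices already used and let $W=B\setminus U$. As $|U|=o(n)$, we may apply~\eqref{eq:stable}.

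Suppose that $q>0$ and fewer than $q$ edges have been chosen. We have $\rho_W(w)<c^k$ for all $w\in B$. Every $(k-1)$-set has at least $n/t-|A|=q/s$ neighbours in $B$. If $W$ spanned no edge, then for subsets of $W$ all these neighbours would lie in $U$, and so
\[
(1-o(1))\frac qs\le\sum_{w\in U}\rho_W(w)\le kq\,c^k,
\]
contrary to the choice of $c$. Thus Lemma~\ref{lem:key} provides $e\subseteq W$ and $u,v\in e$. Since $2^kc=\theta/2$, both $e\setminus\{u\}$ and $e\setminus\{v\}$ are light. Ordered with $u$ first and $v$ last, $e$ is a path with light ends.

Now let $v\in X$. A random list of $k-1$ vertices of $W$ forms an edge with $v$ with probability at least $c^k/2-o(1)$. It is light with probability $1-o(1)$, by Markov's inequality, because each of its sublists has expected density $\rho(\varnothing)+o(1)=o(1)$. So $\Omega(n^{k-1})$ lists have both properties. Lemma~\ref{lem:erdos} with $b=2$ and~\eqref{eq:star} give the required star.
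\end{proof}

Let $\calC$ be an abstract cycle of order $n$, whose vertices we call \emph{positions}. It has $n/d=s|A|+q$ edges. We divide these into $\max\{q,0\}$ \emph{spare edges} and $|A|$ \emph{runs} of consecutive edges. Each run has $s$ edges, except that if $q<0$ then $|q|$ of the runs have $s-1$ edges. The \emph{centre} of a run is its $k$th position if it has $s$ edges, and its $(\ell+1)$st position otherwise. As $(s-1)d<k<sd$, in both cases the centre lies in all edges of its run and in no other edge of $\calC$.

Reserve the spare edges, and $|X|$ of the runs with $s$ edges. There are only $o(n)$ reserved pieces, so we can arrange the division so that no edge of $\calC$ meets two of them. Map the reserved pieces onto the paths from Claim~\ref{clm:pieces}. Exactly $|A\setminus X|$ centres remain unassigned. Map them by a uniformly random bijection to $A\setminus X$. Independently, map all other unassigned positions by a uniformly random bijection to the set $B'$ of unused vertices of $B$. We say that an edge of $\calC$ \emph{fails} if its image is not an edge of $H$. Reserved edges never fail.

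\begin{claim}\label{clm:fail}
For each randomly assigned position, and for each vertex of $(A\setminus X)\cup B'$, the expected number of failing edges that involve it is at most $st\theta+o(1)$.
\end{claim}

\begin{proof}
A $(k-1)$-set $K\subseteq B$ has at most $n\rho(K)$ neighbours in $B_0$. It therefore has at least $m-n\rho(K)-o(n)$ neighbours in $A\setminus X$, which is a set of size $m+o(n)$. Now let $S\subseteq B$ with $|S|\le k-1$. Extend $S$ to a $(k-1)$-set $K$ by uniformly random vertices of $B'\setminus S$, and choose $a\in A\setminus X$ uniformly and independently. By~\eqref{eq:avg} and $|B'\triangle B_0|=o(n)$,
\begin{equation}\label{eq:miss}
\Pr\bigl(K\cup\{a\}\text{ is not an edge}\bigr)\le t\,\mathbb E\rho(K)+o(1)=t\rho(S)+o(1).
\end{equation}

Let $E$ be an unreserved edge of $\calC$. It contains exactly one centre, and this centre is assigned randomly. The positions of $E$ that lie in a reserved piece are mapped to a subset $S_E$ of one end of one path. So $S_E$ is a light, possibly empty, subset of $B$, and by~\eqref{eq:miss} the edge $E$ fails with probability at most $t\theta+o(1)$. Each position lies in at most $s$ edges, which proves the claim for positions.

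Next fix $v\in(A\setminus X)\cup B'$. Only $o(n)$ edges have $S_E\ne\varnothing$, and each receives $v$ with probability $O(1/n)$, so they contribute $o(1)$. For the other edges, condition on the position of $v$, which lies in at most $s$ of them. If $v\in B'$, each of these fails with probability at most $t\rho(v)+o(1)\le t\theta+o(1)$, by~\eqref{eq:miss}. If $v\in A\setminus X$, each fails with probability $1-\rho(v)+o(1)=o(1)$, by~\eqref{eq:full}.
\end{proof}

Let $\calF$ consist, for each unreserved edge, of all assignments of its remaining positions that make it fail. Since $st\theta=1/(16k)$, Claim~\ref{clm:fail} and Lemma~\ref{lem:lll} give an outcome in which no edge fails. This is a Hamilton cycle of $H$, and the contradiction proves Theorem~\ref{thm:ext}.\qed

\section{Proof of Theorem~\ref{thm:nonext}}\label{sec:nonext}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}. Lemmas~\ref{lem:partite}--\ref{lem:absorb} are variants of results in~\cite{KMO}, proved here with Lemma~\ref{lem:erdos} in place of strong regularity. Blow-ups serve a similar purpose in the work of Lang and Sanhueza-Matamala~\cite{LSM}. The two-step form of our absorbers follows~\cite{PRRS}. In Lemma~\ref{lem:cover}, a form of which is in~\cite{GHX}, we combine a colouring from~\cite{KMO} with the standard duality argument for fractional tilings. Throughout the section, $b=dk^2+1$.

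\begin{lemma}\label{lem:partite}
Let $e$ and $f$ be disjoint, arbitrarily ordered edges of the complete $k$-partite $k$-graph with parts of size $b$. Then some Hamilton path starts with $e$ and finishes with $f$.
\end{lemma}

\begin{proof}
It is enough to say which part each vertex comes from. We do so by concatenating $b$ permutations of the $k$ parts, the first given by $e$ and the last by $f$. Since $kb\equiv k\pmod d$, we only need every window of $k$ letters that ends at a place congruent to $k$ modulo $d$ to have distinct letters.

Repeating the current permutation is always allowed. Suppose instead that we follow the $j$th permutation by a copy with entries $i$ and $i+1$ interchanged. The only new window with a repeated letter ends at place $jk+i$. As $d\nmid k$, this place cannot be congruent to $k$ for two consecutive values of $j$. So any adjacent transposition can be made after at most one repetition. We need at most $\binom k2$ transpositions, and then we repeat the last permutation until there are $b$ in all.
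\end{proof}

\begin{lemma}\label{lem:connect}
There is a constant $D$ such that the following holds for every $\mu>0$ and large $n$. If every $(k-1)$-set has at least $\mu n$ neighbours in $R\subseteq V$, then any two disjoint ordered $\ell$-sets $L,L'$ are joined by a path with at most $D$ further vertices, all in $R$.
\end{lemma}

\begin{proof}
Using distinct new vertices of $R$ throughout, greedily choose a path with $s$ edges that starts with $L$ and another that finishes with $L'$. Let $(z_1,\dots,z_\ell)$ and $(z_{\ell+1},\dots,z_{2\ell})$ be their other ends. For $1\le i\le\ell$, extend $\{z_i,\dots,z_{i+\ell}\}$ to an edge $e_i$; this is possible because $\ell+1\le k-1$. There are $\Omega(n)$ choices for each new vertex. By Lemma~\ref{lem:erdos}, there is a blow-up of this configuration in which $L$ and $L'$ stay fixed and each new vertex becomes a class of $2kb$ vertices of $R$.

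Choose disjoint ordered $\ell$-sets $L_0,\dots,L_\ell$, taking $L_i$ from the classes of $z_{i+1},\dots,z_{i+\ell}$. Copies of the two initial paths join $L$ to $L_0$ and $L_\ell$ to $L'$. Lemma~\ref{lem:partite} joins $L_{i-1}$ to $L_i$ within the blow-up of $e_i$, using $b$ vertices from each of its classes. The classes are large enough to keep all these paths disjoint apart from their common ends, and we concatenate them.
\end{proof}

\begin{lemma}\label{lem:absorb}
For every $\xi>0$ there is $\alpha\in(0,\xi)$ such that, for large $n$, $H$ has a path $P_0$ on at most $\xi n$ vertices with the following property. If $U\subseteq V\setminus V(P_0)$, $|U|\le\alpha n$ and $d\mid|U|$, then some path with vertex set $V(P_0)\cup U$ has the same ends as $P_0$.
\end{lemma}

\begin{proof}
An \emph{absorber} for distinct vertices $v_1,\dots,v_d$ is a sequence of $M=d(t+\ell)+kb$ other distinct vertices that lists $d$ stars, with centres $u_1,\dots,u_d$, and then a path $Q$, such that
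\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em,itemsep=0pt]
\item the $i$th star remains a star when $v_i$ replaces $u_i$;
\item some path with vertex set $V(Q)\cup\{u_1,\dots,u_d\}$ has the same ends as $Q$.
\end{enumerate}
These exchanges take in $v_1,\dots,v_d$ without changing any end.

We first count the absorbers for given $v_1,\dots,v_d$. Using new vertices throughout, choose for each $i$ a $(k-1)$-set $K_i$ with neighbour $v_i$, and another neighbour $u_i$ of $K_i$. Then extend $\{u_1,\dots,u_d\}$ to an edge $e$. Each vertex has $\Omega(n)$ choices. By Lemma~\ref{lem:erdos}, a positive proportion of all choices of classes of size $b+1$ are blow-ups of this configuration, with the $v_i$ fixed.

Each such blow-up contains an absorber. Let $u_i$ now denote any vertex in the corresponding class. The classes of $K_i$ give a star satisfying (i), by~\eqref{eq:star}. Delete one vertex from each class of $e$, including $u_1,\dots,u_d$, to obtain a complete $k$-partite $k$-graph $G$ with parts of size $b$. Take disjoint ordered edges $(x_1,\dots,x_k)$ and $f$ of $G$, with $x_i$ in the class of $u_i$ for $i\le d$. Let $Q$ be the Hamilton path from the first to the second given by Lemma~\ref{lem:partite}. Now replace $x_1,\dots,x_d$ in $G$ by $u_1,\dots,u_d$. The same lemma gives a Hamilton path that starts with $(x_{d+1},\dots,x_k,u_1,\dots,u_d)$ and finishes with $f$. Writing $x_1\dots x_d$ in front of it proves (ii). A fixed absorber lies in an $O(n^{-M})$ proportion of all choices of classes, so there are at least $\gamma n^M$ absorbers, for a constant $\gamma>0$.

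Let $\mu\ll\gamma,\xi$ and $\alpha=\gamma\mu/4$. Choose $\lfloor\mu n\rfloor$ members of $V^M$ independently and uniformly. By Chernoff's bound, with probability $1-o(1)$ every $d$-tuple has at least $2\alpha n$ absorbers among them. By Markov's inequality, with probability at least $1/2$ at most $M^2\mu^2n\le\alpha n$ pairs of them intersect. Fix an outcome with both properties. Discard one member of each intersecting pair, and every sequence that is not an absorber for any $d$-tuple. Use Lemma~\ref{lem:connect} repeatedly, with $R$ the set of unused vertices, to join the paths of the remaining absorbers into one path $P_0$. It has $O(\mu n)\le\xi n$ vertices. Every $d$-tuple has at least $\alpha n$ absorbers on $P_0$, so we can split $U$ into $d$-tuples and give each its own absorber.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $0<\beta<\kappa<1/3$ and let $n$ be large. If $H$ is not $3\kappa$-extremal and $Z\subseteq V$ has size at most $\kappa n/(3t)$, then $H-Z$ has at most $\beta n$ disjoint paths, each with disjoint ends, that cover all but at most $3\beta n$ of its vertices.
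\end{lemma}

\begin{proof}
Let $P$ be an abstract path with $sh$ edges, where $h=\lceil1/\beta\rceil$; it has $p=th+\ell$ vertices. Give colour $k$ to its vertices numbered $k,k+t,\dots,k+(h-1)t$, and colour the others cyclically with $1,\dots,k-1$. Then every edge sees all $k$ colours. Let $\lambda_i$ be the proportion of vertices of colour $i$, and note that $\lambda_k\le\lambda:=1/t$.

Apply Lemma~\ref{lem:reg} to $H-Z$ with $\eps\ll\beta,\kappa$. We obtain clusters $V_1,\dots,V_r$ of size $g$, which miss at most $\kappa n/(2t)$ vertices of $H$. We seek weights $x_f\ge0$ on the ordered dense tuples $f=(f_1,\dots,f_k)$ of cluster indices such that
\begin{equation}\label{eq:lp}
\sum_f x_f\ge(1-\beta)r\qquad\text{and}\qquad\sum_{(f,i):\,f_i=j}\lambda_ix_f\le1\quad\text{for all }j.
\end{equation}
By linear programming duality, it suffices to show the following: if $w_1,\dots,w_r\ge0$ satisfy $\sum_i\lambda_iw_{f_i}\ge1$ for every dense $f$, then their average is at least $1-\beta$.

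Give each vertex of $V_j$ the weight $w_j$, and list the vertices of the clusters by increasing weight. Cut this list into consecutive intervals $I_0,I_1,I_2,I_3$ of proportions
\[
\beta,\qquad(1-\kappa)(1-\lambda),\qquad\kappa-\beta,\qquad(1-\kappa)\lambda,
\]
rounding the last three sizes up. Let $a_j$ be the least weight in $I_j$.

The set $I_0\cup I_1$ has at least $(1-\lambda-2\kappa)n$ vertices, so it spans at least $\kappa n^k$ edges, as $H$ is not $3\kappa$-extremal. One of these crosses a dense tuple, whence $a_2\ge1$. Next, every $(k-1)$-subset of $I_0$ has at least $n/t-\kappa n/(2t)-|I_3|\ge\kappa n/(3t)$ neighbours in $I_0\cup I_1\cup I_2$. This gives more than $\eps n^k$ edges, so again one crosses a dense tuple. Ordering it with the neighbour last, we get $(1-\lambda_k)a_1+\lambda_ka_3\ge1$, and hence $(1-\lambda)a_1+\lambda a_3\ge1$. The average weight is therefore at least
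\[
(1-\kappa)\bigl((1-\lambda)a_1+\lambda a_3\bigr)+(\kappa-\beta)a_2\ge1-\beta.
\]
So weights satisfying~\eqref{eq:lp} exist.

For each $f$, take $\lfloor(1-\beta)x_fg/p\rfloor$ copies of $P$ with colour $i$ placed in $V_{f_i}$. By~\eqref{eq:lp}, a $\beta$-fraction of every cluster always remains unused, so Lemma~\ref{lem:erdos} lets us find these copies disjointly, one at a time. There are at most $n/p\le\beta n$ of them. They cover at least $(1-\beta)^2rg-O(1)$ vertices, and so miss at most $3\beta n$ vertices of $H-Z$.
\end{proof}

We can now finish. Let $\kappa=\Delta/3$, and take $\alpha$ and $P_0$ from Lemma~\ref{lem:absorb} with $\xi=\kappa/(6t)$. Put each vertex outside $P_0$ into a set $R$ independently with probability $\alpha/2$. By Chernoff's bound, we may fix $R$ so that $|R|\le2\alpha n/3$ and every $(k-1)$-set has at least $\alpha n/(3t)$ neighbours in $R$. Apply Lemma~\ref{lem:cover} with $Z=V(P_0)\cup R$ and $\beta\ll\alpha$. Join the resulting paths and $P_0$ into a cycle by applying Lemma~\ref{lem:connect} repeatedly to the unused part of $R$. This is possible because at most $D(\beta n+1)\le\alpha n/(6t)$ vertices of $R$ are needed. The number of vertices outside the cycle is at most $|R|+3\beta n\le\alpha n$ and is divisible by $d$. So $P_0$ absorbs them, and Theorem~\ref{thm:nonext} follows.\qed

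\section{Proof of Theorem~\ref{thm:main}}

Take $\Delta$ from Theorem~\ref{thm:ext}, and let $n$ be large enough for both Theorems~\ref{thm:ext} and~\ref{thm:nonext} with this $\Delta$. The first gives a Hamilton $\ell$-cycle if $H$ is $\Delta$-extremal, and the second gives one if it is not.\qed

\end{document}
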